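# Proof of Thermalization by Dynamical Bath Generation in an Isolated Bose-Josephson Junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** An oscillating Bose-Einstein condensate may reach equilibrium by creating its own heat bath. This mechanism was proposed by Posazhennikova, Trujillo-Martinez and Kroha on the basis of numerical solutions of approximate kinetic equations. We prove that it occurs under exact unitary time evolution. We consider $N$ bosons in a nonlinear Josephson junction with $M$ initially empty excited levels and weak, static, random two-body couplings, in the regime $N\gg M\gg1$. For every initial Josephson oscillation below the self-trapping threshold, the condensate observables and the energy distribution of the quasiparticles relax exponentially to their thermal values. The final temperature and condensate fraction follow from two explicit equations. No closure approximation, ergodicity assumption or average over initial states is needed. The junction nonlinearity is essential: it sweeps the emission frequencies of the condensate, and without it the system does not thermalize on the collisional time scale.

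## I. Introduction

Interactions are expected to drive an isolated gas to equilibrium, but deriving this from the Schrödinger equation is difficult. A condensate oscillating in a double well poses the problem sharply. Its state is pure and far from equilibrium, and the levels that must eventually hold the heat are empty.

Posazhennikova, Trujillo-Martinez and Kroha [1,2] proposed that such a junction thermalizes by *dynamical bath generation* (DBG). The oscillations create quasiparticles (QPs), which then act as a reservoir. Their evidence is a numerical solution of the Kadanoff-Baym equations for five excited levels. The self-energy is truncated at second order, and the temperature is fitted to the late-time distribution. The approach was later applied to damping in experiments [3]. It remained open whether the exact dynamics thermalizes, for which initial states, and at which temperature.

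Here we answer these questions for a junction with many excited levels and random collision matrix elements of strength $\lambda$. The dynamics has three stages.

1. For $t\ll\lambda^{-2}$ the Josephson oscillations are undamped.
2. For $t\sim\lambda^{-2}$ the condensate emits atoms at discrete frequencies. These frequencies drift, and collisions then fill the whole QP band.
3. For large $\tau=\lambda^2t$ the system approaches equilibrium exponentially.

The final temperature is

$$k_BT=\frac NM\Big[x_0+\frac u4(1-f_*)^2\Big],$$

where $x_0$ is the initial oscillation energy per atom, $u$ the on-site interaction and $f_*$ the final condensate fraction.

Section II reviews earlier rigorous results. Section III defines the model and derives its kinetic equation for all $\tau$. Section IV states and proves the thermalization theorem, and Section V discusses its scope. Technical proofs are given in the appendices.

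## II. Rigorous Routes to Thermalization and Their Limitations

Arguments based on the eigenstate thermalization hypothesis [4] assume a property that is unproven for most interacting systems. Unconditional results follow mainly three routes.

**(i) Random states or many-body perturbations.** One samples the initial state from an ensemble [5], or adds a nonlocal random perturbation to a degenerate Hamiltonian [6].

**(ii) Free-particle structure.** Relaxation from specified nonequilibrium states is known for free fermions [7]. Shiraishi [8] recently proved subsystem thermalization from macroscopically nonuniform states of an XX chain. His perturbation serves only to lift degeneracies, and he names interacting systems as an open challenge.

**(iii) Kinetic limits.** Deng and Hani [9] derived the wave kinetic equation from the nonlinear Schrödinger equation with random data, over the lifespan of its regular solution. For a random matrix model close to ours, Dubach, Germain and Harrop-Griffiths [10] reached times $t\ll t_{\rm kin}^{2/3}$, with $t_{\rm kin}$ the collision time. Relaxation within kinetic theory is a separate problem. Results include stability near Rayleigh-Jeans equilibria [11] and convergence for the isotropic bosonic Boltzmann equation [12].

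None of these results covers an oscillating condensate with an empty bath. Our interaction is of the random coupling type introduced by Kraichnan [13], whose Dyson equations and weak-coupling limit are known formally [14]. We make these steps rigorous in the presence of the junction and continue to equilibrium. To our knowledge, this is the first complete derivation of collisional thermalization, with its time scale, from a two-body quantum Hamiltonian and a specified pure state far from equilibrium.

## III. Formalism

### A. Hamiltonian

Let $\hat c=(\hat a_1,\hat a_2,\hat b_1,\dots,\hat b_M)$ annihilate bosons in the two wells and the excited levels. With $\hbar=1$, $J,u>0$ and $0<\lambda\le1$,

$$
\begin{aligned}
\hat H={}&-J(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1)+\frac u{2N}\sum_\alpha\hat a_\alpha^\dagger\hat a_\alpha^\dagger\hat a_\alpha\hat a_\alpha+\sum_n\varepsilon_n\hat b_n^\dagger\hat b_n\\
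&+\frac{\lambda}{2N\sqrt M}\sum_{ijkl}\big(g_{ijkl}\,\hat c_i^\dagger\hat c_j^\dagger\hat c_k\hat c_l+\text{h.c.}\big).
\end{aligned}\tag{1}
$$

The last term contains all the collision processes of Ref. [1]. There the matrix elements are level independent. Here the $g_{ijkl}$ are independent standard complex Gaussians, fixed in time, and $\mathbb E$ denotes their average. We make three assumptions.

**(A1)** The levels lie in $B=[\varepsilon_-,\varepsilon_+]$, and their empirical distribution converges to a probability density $\rho$. This density is continuous on $\mathbb R$, positive in the interior of $B$, and has an integrable Fourier transform.

**(A2)** The band lies above the junction and is wide: $\varepsilon_-\ge J+u/2$ and $L:=\varepsilon_+-\varepsilon_-\ge2(\varepsilon_-+J)$.

**(A3)** Initially all atoms occupy one orbital $a(0)\in\mathbb C^2$, with imbalance $z_0$ and phase difference $\theta_0$, such that

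$$0<x_0:=J\Big(1-\sqrt{1-z_0^2}\cos\theta_0\Big)+\frac u4z_0^2<2J .$$

Condition (A3) describes all oscillations below the energy of the antisymmetric state, which for $u>2J$ is the self-trapping threshold [15]. The values $u=5J$, $z_0=0.6$, $\theta_0=0$ and the level range $[9J,45J]$ used in Ref. [1] satisfy (A2) and (A3).

For a measure $m$ we write $m(\varphi)=\int\varphi\,dm$, $\hat m(s)=\int e^{-i\omega s}m(d\omega)$, and $\check m$ for its reflection. The letters $c,C$ denote positive constants independent of $N$ and $M$.

### B. Josephson Oscillations without Quasiparticles

For amplitudes $a\in\mathbb C^2$ put $f=|a|^2$, $X+iY=2\bar a_1a_2$ and $Z=|a_1|^2-|a_2|^2$. The junction energy per atom is $\mathcal H_J=e_0(f)+x$, where

$$e_0(f)=-Jf+\frac u4f^2,\qquad x=J(f-X)+\frac u4Z^2\ge0 .\tag{2}$$

Thus $x$ is the oscillation energy. The ground-state chemical potential is $\mu_0(f)=-J+uf/2$, and (A2) gives $\varepsilon_--\mu_0(f)\ge2J$.

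The excited atoms carry at least the energy $(1-f)\varepsilon_-$. For $\lambda\to0$, energy conservation therefore confines the junction to the compact triangle

$$\mathcal K=\{(f,x):\ f\le1,\ \ 0\le x\le x_0-2J(1-f)\}.$$

On $\mathcal K$ we have $f>0$ and $x<2Jf$. There the free motion is periodic up to a phase, so $a(t)$ has the frequencies

$$\omega_k=\mu+k\Omega,\qquad k\in\mathbb Z .$$

Let $p(s)=a(t-s)^\dagger a(t)$, and let $\langle\cdot\rangle_o$ be the average over $t$ along the orbit. Define $\sigma_{jl}$ by

$$\hat\sigma_{jl}(s)=\big\langle p(s)^j\,\overline{p(s)}^{\,l}\big\rangle_o .\tag{3}$$

This is the power spectrum of $a^{\otimes j}\otimes\bar a^{\otimes l}$. It is a positive measure on $(j-l)\mu+\Omega\mathbb Z$.

**Lemma 1.** *On $\mathcal K$ the following hold.*

*(a) $\mu$ and $\Omega$ are analytic in $(f,x)$, with $\mu(f,0)=\mu_0(f)$ and $c\le\Omega<L/2$. The $\sigma_{jl}$ and their line weights are continuous.*

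*(b) If $x>0$, every $\omega_k$ has positive weight in both $\sigma_{10}$ and $\sigma_{21}$.*

*(c) $\sigma_{11}(\{\Omega\})\ge cx$ and $\int(\omega-\mu_0(f))^2d\sigma_{10}\le Cx$.*

*(d) The map $(f,x)\mapsto(\mu,\Omega)$ is injective near every point with $x=0$.*

The proof is in Appendix A.

### C. Exact Dyson Equations

Let $\psi=(a,b)$ solve $i\dot\psi=\partial\mathcal H/\partial\bar\psi$ with $\psi(0)=(a(0),0)$, where

$$\mathcal H=\mathcal H_J+\sum_n\varepsilon_n|b_n|^2+\lambda V,\qquad V=M^{-1/2}\,\mathrm{Re}\sum g_{ijkl}\bar\psi_i\bar\psi_j\psi_k\psi_l .$$

For continuous $\varphi$ define the correlation and response functions

$$q_\varphi(t,s)=\sum_n\varphi(\varepsilon_n)\bar b_n(s)b_n(t),\qquad R_\varphi(t,s)=\frac1M\sum_n\varphi(\varepsilon_n)\frac{\partial b_n(t)}{\partial b_n(s)} .$$

Also set $q(t,s)=\psi(s)^\dagger\psi(t)$ and $R=R_1$. The QP energy distribution is the measure $\nu(\varphi)=q_\varphi(t,t)$.

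**Proposition 2.** *Fix $\lambda$, and let $M\to\infty$ and $N/M\to\infty$.*

*(a) For uniformly bounded Hermitian matrices $O$ and $\hat O=N^{-1}\sum O_{ij}\hat c_i^\dagger\hat c_j$,*

$$\mathbb E\big\langle(\hat O-\psi(t)^\dagger O\psi(t))^2\big\rangle_t\to0 .$$

*(b) Every sequence has a subsequence along which $a$, $q_\varphi$ and $R_\varphi$ converge in mean square to deterministic functions. With $\Sigma=2|q|^2R-q^2\bar R$, the limits satisfy*

$$\partial_tR_\varphi(t,s)=-iR_{\omega\varphi}(t,s)-\lambda^2\int_s^t\Sigma(t,r)R_\varphi(r,s)\,dr,\qquad R_\varphi(s,s)=\int\rho\varphi ,\tag{4}$$

*and, for real $\varphi$,*

$$\frac d{dt}\nu(\varphi)=2\lambda^2\,\mathrm{Re}\int_0^t\big[|q|^2q\,\bar R_\varphi-\Sigma\,\bar q_\varphi\big](t,r)\,dr .\tag{5}$$

The proofs are in Appendices B and C. These equations have the self-consistent second-order structure used in Ref. [1], in its high-occupation form. For the model (1) this structure is exact in the stated limit.

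The force $\nabla V$ and the energy $V$ are bounded uniformly in $M$ in the sense of Appendix B. The limits therefore also satisfy

$$
\begin{gathered}
q_\varphi(t,t-s)=\widehat{\varphi\nu}(s)+O(\lambda s),\qquad i\dot a=\partial\mathcal H_J/\partial\bar a+O(\lambda),\\
f+\nu(1)=1,\qquad e_0(f)+x+\nu(\omega)=e_0(1)+x_0+O(\lambda),
\end{gathered}\tag{6}
$$

uniformly in $t$.

### D. Collisions in the Weak-Coupling Limit

Define probability measures $W_{jl}$ and a bounded continuous function $\Gamma$ by

$$\hat W_{jl}=\big\langle(p+\hat\nu)^j\,\overline{(p+\hat\nu)}^{\,l}\big\rangle_o,\qquad\Gamma=2W_{11}*\rho-W_{20}*\check\rho .\tag{7}$$

**Proposition 3.** *Take any sequence $\lambda\to0$ and corresponding limits from Proposition 2. Along a subsequence, $(\nu,f,x)$ converges locally uniformly in $\tau=\lambda^2t\in[0,\infty)$, weakly in $\nu$. The limit solves*

$$\partial_\tau\nu=2\pi(\rho W_{21}-\Gamma\nu),\qquad\nu_0=0,\tag{8}$$

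*where $(f,x)\in\mathcal K$ is fixed by*

$$f+\nu(1)=1,\qquad e_0(f)+x+\nu(\omega)=e_0(1)+x_0 .\tag{9}$$

*Proof.* The main point is that the memory in Eq. (5) stays short at all kinetic times. Iterating Eq. (4) gives

$$R_\varphi(t,s)=\sum_{n\ge0}(-\lambda^2)^n\int\prod_{j=1}^n\Sigma(t_j,r_j)\ \widehat{\rho\varphi}\Big(t-s-\sum_j(t_j-r_j)\Big),$$

integrated over $s<r_1<t_1<\dots<r_n<t_n<t$. The free propagators have combined into a single function of the total free time $\xi$.

Fix a horizon $t_*\le\tau/\lambda^2$. Let $h(v)$ be the supremum of $|R(t,s)|$ over $t-s=v$ and $t\le t_*$, and put $\|h\|=\int_0^{t_*}h$. Since $|q|\le1$, we have $|\Sigma(t,r)|\le3h(t-r)$. At fixed memory lengths $t_j-r_j$, the free intervals fill a simplex of volume $\xi^n/n!$. Summing over $n\ge1$ gives

$$\int_0^{t_*}\sup_{t-s=v}\big|R_\varphi(t,s)-\widehat{\rho\varphi}(v)\big|\,dv\le\int_0^{t_*}|\widehat{\rho\varphi}(\xi)|\big(e^{3\lambda^2\|h\|\xi}-1\big)d\xi .\tag{10}$$

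For smooth $\varphi$, the function $\widehat{\rho\varphi}$ is integrable by (A1). As long as $\|h\|\le1+\int_0^\infty|\hat\rho|$, the exponential is bounded, because $\lambda^2\xi\le\tau$. The right side then tends to zero with $\lambda$ by dominated convergence, uniformly in $t_*$.

Now $\|h\|$ is continuous in $t_*$ and starts at zero. Taking $\varphi=1$ in Eq. (10) shows that for small $\lambda$ it never reaches the assumed bound. Hence the left side of Eq. (10) tends to zero for $t_*=\tau/\lambda^2$, for every $\tau$.

We may thus replace $R_\varphi(t,t-s)$ by $\widehat{\rho\varphi}(s)$ in Eq. (5). Every term contains one such integrable factor. By Eq. (6) and dominated convergence, we may also replace $q$ by $p+\hat\nu$ and $q_\varphi$ by $\widehat{\varphi\nu}$.

So $\partial_\tau\nu(\varphi)$ is bounded, which gives compactness. For $\tau>0$ it equals, up to $o(1)$, a continuous function of $(a,\nu)$ that does not depend on the global phase of $a$.

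Divide time into windows of fixed length $\vartheta$. In each window $\nu$ is constant and $a$ moves freely, up to $o(1)$. The periods are bounded, so the window average differs from the orbit average by $O(1/\vartheta)$. Let $\lambda\to0$ and then $\vartheta\to\infty$.

The averaged integrand is conjugated under $s\to-s$, so $2\,\mathrm{Re}\int_0^\infty ds$ becomes $\int_{\mathbb R}ds$. Fourier inversion gives Eq. (8), and Eq. (9) follows from Eq. (6). ∎

Since $|\Gamma|\le3\|\rho\|_\infty$, Eq. (8) extends to all continuous test functions. With $\Lambda(\tau,\omega)=2\pi\int_0^\tau\Gamma$, it can be written as

$$e^{\Lambda(\tau)}\nu_\tau-e^{\Lambda(\tau')}\nu_{\tau'}=2\pi\int_{\tau'}^\tau e^\Lambda\rho\,W_{21}\,d\tau''\ \ge0 .\tag{11}$$

The right side of Eq. (8) is bounded and weakly continuous in $\nu$. Its solutions therefore form a compact set. We will not need uniqueness.

## IV. Bath Generation and Approach to Equilibrium

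The equilibrium state has $x=0$, a condensate fraction $f_*$, and the QP distribution $\nu_*=\rho n_*\,d\omega$ with

$$n_*(\omega)=\frac\Theta{\omega-\mu_0(f_*)} .$$

The conservation laws (9) become

$$\Theta=x_0+\frac u4(1-f_*)^2,\qquad1-f_*=\Theta\int\frac{\rho(\omega)\,d\omega}{\omega-\mu_0(f_*)} .\tag{12}$$

A solution $f_*\in(0,1)$ exists. Indeed, the right side of the second equation is positive at $f_*=1$, and at $f_*=0$ it is at most $(x_0+u/4)/(\varepsilon_-+J)<1$. Uniqueness follows from Eq. (17) below.

The corresponding level occupation $(N/M)n_*$ is the $N/M\to\infty$ form of the Bose distribution at $k_BT=N\Theta/M$. Its chemical potential is that of the condensate.

**Theorem.** *Assume (A1)–(A3). Let $O_J$ be a Hermitian $2\times2$ matrix and $\varphi$ a real continuous function on $B$. Put*

$$\hat O=\frac1N\Big[\sum_{\alpha\beta}(O_J)_{\alpha\beta}\hat a_\alpha^\dagger\hat a_\beta+\sum_n\varphi(\varepsilon_n)\hat b_n^\dagger\hat b_n\Big],\qquad O_*=\frac{f_*}2\sum_{\alpha\beta}(O_J)_{\alpha\beta}+\nu_*(\varphi).$$

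*There are $C,\gamma>0$, depending only on $J,u,\rho,x_0$, such that for every $\tau\ge0$*

$$\limsup_{\lambda\to0}\ \limsup_{M,\,N/M\to\infty}\ \mathbb E\big\langle(\hat O-O_*)^2\big\rangle_{t=\tau/\lambda^2}\le C\big(\|O_J\|+\|\varphi\|_\infty\big)^2e^{-\gamma\tau}.\tag{13}$$

The square is inside both averages. Thus, for large $\tau$, a single measurement on a single typical sample gives nearly the thermal value. This is thermal equilibrium in the macroscopic sense of Ref. [16].

We prove the theorem in three steps.

### A. Entropy Production

Split $\nu=F\,d\omega+\nu_s$ into its absolutely continuous and singular parts. Write

$$F=\rho n,\qquad y=1/n,\qquad S=\int\rho\ln n\,d\omega .$$

Up to a constant, $S$ is the Bose entropy per level at high occupation.

Define $\tilde\sigma_{jl}$ by Eq. (3) with $p+\hat\nu_s$ in place of $p$. Then $\tilde\sigma_{jl}\ge\sigma_{jl}$ and $\tilde\sigma_{10}=\sigma_{10}+\nu_s$. Expanding Eq. (7) gives $W_{21}=G+\tilde\sigma_{21}$, with

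$$
\begin{aligned}
G&=F*F*\check F+2\tilde\sigma_{10}*F*\check F+\tilde\sigma_{01}*F*F+\tilde\sigma_{20}*\check F+2\tilde\sigma_{11}*F,\\
W_{11}&=F*\check F+\tilde\sigma_{10}*\check F+\tilde\sigma_{01}*F+\tilde\sigma_{11},\\
W_{20}&=F*F+2\tilde\sigma_{10}*F+\tilde\sigma_{20}.
\end{aligned}
$$

Suppose $n$ is bounded below by a positive constant on $[\tau',\tau]$. The measure $G$ is absolutely continuous. By Eq. (11), $e^\Lambda n$ is nondecreasing in time, with derivative at least $2\pi e^\Lambda G$. Hence

$$S(\tau)-S(\tau')\ge2\pi\int_{\tau'}^\tau D,\qquad D=\int\rho\,(yG-\Gamma)\,d\omega .\tag{14}$$

Insert $\rho=yF$ and symmetrize in the QP frequencies, noting that $\tilde\sigma_{11}$ is even. With $F_j=F(\omega_j)$, $y_j=y(\omega_j)$ and $\delta_E=\delta(\omega_1+\omega_2-\omega_3-\omega_4)$, we obtain $D=D_0+D_1+D_2+D_3$, where

$$
\begin{aligned}
D_0&=\tfrac14\int\delta_E\,F_1F_2F_3F_4\,(y_1+y_2-y_3-y_4)^2,\\
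D_1&=\int\tilde\sigma_{10}(d\omega_1)\int\delta_E\,F_2F_3F_4\,(y_2-y_3-y_4)^2,\\
D_2&=\tfrac12\int\tilde\sigma_{20}(d\xi)\int\delta(\xi-\omega_3-\omega_4)\,F_3F_4\,(y_3+y_4)^2,\\
D_3&=\int\tilde\sigma_{11}(d\xi)\int\delta(\xi+\omega_3-\omega_4)\,F_3F_4\,(y_3-y_4)^2 .
\end{aligned}\tag{15}
$$

All four terms are nonnegative. They describe, in order, QP collisions, exchange of one atom with the condensate, parametric pair creation, and scattering of QPs off the Josephson oscillation.

### B. Creation of the Bath

Initially $S=-\infty$, and the condensate feeds only discrete lines. We must show that it populates the entire band.

**Lemma 4.** *There are $\tau_b<\infty$ and $c>0$ such that every solution of Eq. (8) has $n\ge c$ almost everywhere on $B$ for all $\tau\ge\tau_b$.*

*Proof. The lines must move.* Let $\mathcal C$ be the connected component of $(1,x_0)$ in its level set of $(\mu,\Omega)$ in $\mathcal K$. By Lemma 1(d), a point with $x=0$ is isolated in its level set. Hence $x>0$ on the compact set $\mathcal C$.

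Suppose $(\mu,\Omega)$ stays constant forever, so that $(f,x)$ stays in $\mathcal C$. Put $\mathcal L=\mu+\Omega\mathbb Z$. Since $W_{21}(\mathcal L^c)\le3\nu(\mathcal L^c)$, Eq. (11) and Grönwall's inequality show that $\nu$ stays on $\mathcal L$. By Lemma 1(b), every point of $\mathcal L$ in the interior of $B$ is occupied for $\tau>0$.

Repeat the calculation of Section IV A with sums over $\mathcal L$ in place of integrals, and with $F(\omega)=\nu(\{\omega\})$. The four terms are again nonnegative. Moreover $F\le1$ implies $y\ge\rho$, so the source $\sigma_{21}$ contributes in addition

$$\sum_{\omega\in\mathcal L}\rho\,y\,\sigma_{21}(\{\omega\})\ge\int\rho^2\,d\sigma_{21}\ge c\qquad\text{on }\mathcal C .$$

The discrete entropy $\sum\rho\ln n$ therefore diverges. This is impossible, because it is at most $\sum\rho n\le1$.

*A moving line fills an interval.* The functions $f$ and $x$ are $C^1$ in $\tau$. Shortly after the frequencies first leave their initial values, there is thus a time $\tau_1$ with $x>0$ and $(\dot\mu,\dot\Omega)\ne0$.

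Since $\Omega<L/2$, two consecutive lines lie in the interior of $B$, and at least one of them has $\dot\omega_k(\tau_1)\neq0$. Its weight in $\sigma_{21}$ is positive. Equation (11) then gives $F\ge c$ on some interval shortly after $\tau_1$.

These strict inequalities persist for nearby solutions, because $\dot\omega_k$ is a continuous function of $\nu$. By compactness of the solution set, finitely many choices of time, interval and constant cover all solutions.

*Collisions fill the band.* If $F\ge c$ on an interval, then $F*F*\check F$ is bounded below on the concentric interval of twice the length. Finitely many applications of Eq. (11) give $n\ge c$ on $B$ at some time. A positive lower bound then persists on bounded time intervals, so Eq. (14) shows that $S$ is bounded below at all later times.

Since $\int\rho\ln_+n\le1$, it follows for $\eta<1$ that $\int_{n<\eta}\rho\le C/\ln(1/\eta)$, uniformly in time. The function

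$$w=\rho*\rho*\check\rho$$

is continuous and positive on $(\varepsilon_--L,\varepsilon_++L)$. For small $\eta$ we obtain on $B$

$$F*F*\check F\ge\eta^3\Big(w-3\|\rho\|_\infty\int_{n<\eta}\rho\Big)\ge c .$$

As $\Gamma$ is bounded, Eq. (11) gives the uniform lower bound on $n$. ∎

The nonlinearity is necessary here. For $u=0$, Proposition 3 still holds, but $\mu=-J$ and $\Omega=2J$ never change. The Grönwall argument above then confines $\nu$ to finitely many fixed energies, so it cannot approach $\nu_*$.

### C. Exponential Relaxation

We now show that $\Delta S:=S_*-S\le CD$ for $\tau\ge\tau_b$, where $S_*$ is the entropy of $\nu_*$. Comparing the entropy deficit with its production is a standard strategy in kinetic theory, see for example Ref. [12].

*The entropy deficit.* For an affine function $\ell$ with slope $\beta$, Eq. (9) gives

$$
\begin{aligned}
(\nu_*-\nu)(\ell)&=\ell(\mu_0(f_*))\,(f-f_*)+\beta x+\frac{\beta u}4(f-f_*)^2\\
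&=\ell(\mu_0(f))\,(f-f_*)+\beta x-\frac{\beta u}4(f-f_*)^2 .
\end{aligned}\tag{16}
$$

Use the first line with $\ell=1/n_*$, and put $r=n/n_*$. This yields

$$\Delta S=\int\rho\,(r-1-\ln r)+\nu_s(1/n_*)+\frac1\Theta\Big[x+\frac u4(f-f_*)^2\Big].\tag{17}$$

Thus the state (12) is the unique entropy maximizer under the constraints (9). Using $r-1-\ln r\ge(r-1)^2/[2(r+1)]$ and writing $F_*=\rho n_*$, we get

$$\int\frac{(F-F_*)^2}{F+F_*}+\nu_s(1)+x+(f-f_*)^2\le C\,\Delta S .\tag{18}$$

*The entropy production.* Consider the nonnegative quadratic form on $L^2(\rho)$

$$Q(v)=\int\delta_E\,\rho_1\rho_2\rho_3\rho_4\,(v_1+v_2-v_3-v_4)^2 .$$

Its operator is multiplication by $4w\ge c$ plus an integral operator with bounded kernel, which is compact. By Weyl's theorem, zero is an isolated eigenvalue.

For a null vector, $v(\omega+\xi)-v(\omega)$ is almost everywhere independent of $\omega$. Mollifying shows that $v$ is affine. Hence $Q(v)\ge c\int\rho v^2$ whenever $v$ is orthogonal to the affine functions.

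From now on let $\ell$ be the projection of $y$ onto the affine functions in $L^2(\rho)$, let $\beta$ be its slope, and put $v=y-\ell$. Lemma 4 gives $F\ge c\rho$, and therefore $\int\rho v^2\le CD_0$.

Next, apply $F\ge c\rho$ only to the legs 2, 3 and 4 of $D_0$ and $D_1$, together with

$$(v_1+v_2-v_3-v_4)^2\ge\tfrac12v_1^2-3(v_2^2+v_3^2+v_4^2).$$

In $D_1$ the role of $v_1$ is played by $-\ell(\omega_1)$. The negative terms integrate to at most $C\int\rho v^2$, since $\rho$ is bounded. Thus

$$\int(F+\rho)v^2+\int w\,\ell^2\,d(\sigma_{10}+\nu_s)\le CD .\tag{19}$$

In $D_3$ keep only the line $\xi=\Omega$, on which $y_4-y_3=\beta\Omega+v_4-v_3$. Lemma 1(a,c) gives $D_3\ge c\beta^2x-C\int\rho v^2$.

Furthermore, $\sigma_{10}(w)\ge c$ on $\mathcal K$. Indeed it is continuous, positive for $x>0$ by Lemma 1(b), and positive for $x=0$ because $w(\mu_0)>0$ by (A2). Integrate $\ell(\mu_0)^2\le2\ell(\omega)^2+2\beta^2(\omega-\mu_0)^2$ against $w\,d\sigma_{10}$ and use Lemma 1(c). Altogether,

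$$\beta^2x+\ell(\mu_0(f))^2\le CD .\tag{20}$$

*Comparison.* Concavity of the logarithm gives

$$\Delta S\le\int y\,(F_*-F)=\int v\,(F_*-F)+\nu_s(\ell)+(\nu_*-\nu)(\ell).$$

By Cauchy-Schwarz and Eqs. (18) and (19), the first two terms are at most $C\sqrt{D\,\Delta S}$.

For the third term we use the second line of Eq. (16). Its first two contributions obey the same bound, by Eqs. (18) and (20). Its last contribution is nonpositive if $\beta\ge0$. If $\beta<0$, then

$$\ell(\mu_0(f))=\int\rho y+|\beta|\int\rho\,(\omega-\mu_0(f))\ge2J|\beta| ,$$

so this contribution is at most $C\ell(\mu_0(f))\,|f-f_*|$, which is again bounded in the same way.

We conclude that $\Delta S\le C\sqrt{D\,\Delta S}$, that is, $\Delta S\le CD$. Equation (14) now gives

$$\Delta S(\tau)\le Ce^{-\gamma\tau}\qquad(\tau\ge\tau_b),$$

uniformly over all solutions.

*Completion of the proof.* By Eq. (18), the total variation distance between $\nu$ and $\nu_*$ is at most $C\sqrt{\Delta S}$. By Eq. (2), $f-X$, $Y^2$ and $Z^2$ are all at most $Cx$. Hence, at every point of the junction orbit,

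$$\big|a^\dagger O_Ja+\nu(\varphi)-O_*\big|\le C\big(\|O_J\|+\|\varphi\|_\infty\big)\sqrt{\Delta S}.$$

Choose sequences that attain the upper limits in Eq. (13), and pass to the subsequences of Propositions 2 and 3. This proves the theorem for $\tau\ge\tau_b$. For $\tau<\tau_b$ it holds after enlarging $C$. ∎

## V. Conclusions and Discussion

We have shown that the DBG mechanism of Refs. [1,2] follows from the unitary dynamics of the Hamiltonian (1). Starting from an empty bath, the Josephson oscillations are damped out and the QPs become thermal on the time scale $\lambda^{-2}$. Equation (12) determines the temperature without a fit. For $\theta_0=0$ and small $z_0$ it gives $T\propto Nz_0^2$, in line with the energy estimate of Ref. [1].

The proof also shows that resonance between the condensate and the QP levels is not sufficient. A linear junction can emit atoms resonantly and still fail to thermalize on this time scale. The emission frequencies must drift, and any repulsive $u$ forces them to do so.

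The result has the following limits.

- It concerns many levels with weak random couplings. It does not establish thermalization of the five-level model of Ref. [1]. Nor does it reproduce that model's sharp waiting time, since here Eq. (8) gives the linear onset $1-f=2\pi\sigma_{21}(\rho)\,\tau+o(\tau)$.
- It requires $N\gg M$, which is also the regime of Ref. [1]. The state then stays close to a product state, and the theorem concerns collective observables rather than the reduced state of a single level.
- It covers every fixed multiple of $\lambda^{-2}$, but not $t\to\infty$ in a fixed finite system. The rate $\gamma$ is shown to be positive but is not computed.

Self-trapped initial states and the regime $N\sim M$ remain open.

## Appendix A: Spectrum of the Junction

Here we prove Lemma 1.

(a) The equations of motion are $\dot Z=-2JY$, $\dot Y=(2J+uX)Z$ and $\dot X=-uYZ$. With $\Omega_0^2=4J^2+2Juf$ they give

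$$\ddot Z=-2J(2J+uX)Z=-(\Omega_0^2-2ux)Z-\tfrac12u^2Z^3 .\tag{A1}$$

At $Z=0$ one has $\dot Z^2=4x(2Jf-x)$. For $0<x<2Jf$ the orbit is therefore the well-known solution $Z=A\,\mathrm{cn}(\kappa t)$, with elliptic modulus less than one [15]. Multiplying Eq. (A1) by $Z$ and using Wirtinger's inequality gives $\Omega^2\le4J^2+2Ju<(L/2)^2$.

The symmetric amplitude $a_1+a_2$ does not vanish for $x<2Jf$. Its phase is conjugate to $f$, and eliminating it leaves an analytic system of one degree of freedom with a nondegenerate minimum. The energy is thus an analytic function $e(f,I)$ of $f$ and the action $I$, including at $I=0$. The frequencies are $\mu=\partial_fe$ and $\Omega=\partial_Ie>0$. Continuity of the spectra follows from continuity of the orbits.

(b) Continue $a(t)$ to complex time. It solves a linear system with coefficient $Z(t)$, so it is regular wherever $Z$ is. Its logarithmic derivative

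$$\frac{\dot a_1}{a_1}=iJ\,\frac{X+iY}{f+Z}-\frac{iu}2(f+Z)$$

is elliptic, because $X=f-x/J+uZ^2/4J$ and $Y=-\dot Z/2J$.

In each period cell, $Z$ has two simple poles, with residues $\zeta=\pm2i/u$. There $\dot a_1/a_1$ has at most a simple pole, with residue $-iu\zeta/4-1/2$. This equals $0$ at one pole and $-1$ at the other. So $a_1$ is meromorphic with exactly one simple pole per cell.

The function $a_1e^{i\omega_kt}$ is invariant under the real period and is multiplied by a constant under the other period. Its integral around a cell is therefore a multiple of the $k$th Fourier coefficient of $a_1$. By the residue theorem this integral is nonzero, so no Fourier coefficient vanishes.

Finally, contracting $a\otimes a\otimes\bar a$ gives $fa$. Hence $\sigma_{21}\ge f^2\sigma_{10}/2$.

(c) The weight $\sigma_{11}(\{\Omega\})$ is at least half the squared modulus of the first Fourier coefficient of $Z$. The first coefficient of $\mathrm{cn}$ is positive and continuous for moduli in $[0,1)$. Also $A^2/x\to(J/2f+u/4)^{-1}$ as $x\to0$. Compactness gives the first bound.

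The second moment equals $\langle|i\dot a-\mu_0a|^2\rangle_o$. With Pauli matrices $s_x,s_z$,

$$i\dot a-\mu_0a=J(1-s_x)a+\tfrac u2Zs_za,\qquad|(1-s_x)a|^2=2(f-X).$$

Equation (2) gives the second bound.

(d) The small-amplitude frequency of the Duffing equation (A1) is

$$\Omega^2=\Omega_0^2-2ux+\tfrac38u^2A^2+O(x^2).$$

Since $x\ge uA^2/4$, we have $\partial_I^2e=\tfrac12\partial_x\Omega^2<0$ at $x=0$. There $\partial_f^2e=u/2>0$. The Hessian of $e$ thus has negative determinant, and the inverse function theorem applies. ∎

## Appendix B: Limit of Large Occupation

Here we prove Proposition 2(a). We combine Pickl's counting functional [17] with the coherent-state moment formula behind the quantum de Finetti theorem [18].

Let $\|V\|$ be the supremum of $M^{-1/2}|\sum g_{ijkl}v^1_iv^2_jv^3_kv^4_l|$ over unit vectors. A union bound over a net of $e^{CM}$ points gives

$$\mathbb P(\|V\|>r)\le e^{CM-cMr^2}.$$

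All exponential moments of $\|V\|$ are therefore bounded uniformly in $M$. Put $K=C(1+\|V\|)$. On the unit ball, $K$ bounds $V$, $\mathcal H$ and their derivatives in multilinear norm.

Let $\Pi$ be the Husimi probability measure of an $N$-boson state on the unit sphere of $\mathbb C^{M+2}$, with $N\geq M$. Its second and fourth moments are

$$\frac{\langle\hat c_i\hat c_j^\dagger\rangle}{N+M+2},\qquad\frac{\langle\hat c_i\hat c_j\hat c_k^\dagger\hat c_l^\dagger\rangle}{(N+M+2)(N+M+3)} .$$

Let $\mathcal A$ be a phase-invariant polynomial of degree at most four whose coefficient tensors have norm at most $K$. Normal ordering produces partial traces of these tensors, each costing a factor $O(M/N)$. Hence

$$\Big|\big\langle{:}\mathcal A(\hat c/\sqrt N){:}\big\rangle-\int\mathcal A\,d\Pi\Big|\le CK\frac MN .\tag{B1}$$

Let $d(t)$ be the expected fraction of atoms outside the orbital $\psi(t)$. Commutators with one-body operators agree exactly with Poisson brackets. So $\dot d=\langle{:}\mathcal A(\hat c/\sqrt N){:}\rangle$, where $\mathcal A(\chi)=-\frac d{dt}|\psi^\dagger\chi|^2$ and both vectors follow the flow of $\mathcal H$.

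At the given instant, choose the phase of the unit vector $\chi$ so that $\psi^\dagger\chi\ge0$. Then

$$|\mathcal A(\chi)|\le\Big|\frac d{dt}|\psi-\chi|^2\Big|\le CK|\psi-\chi|^2\le CK\big(1-|\psi^\dagger\chi|^2\big).$$

Using Eq. (B1) twice gives $\dot d\le CK(d+M/N)$. Since $d(0)=0$, we obtain $d(t)\le(M/N)e^{CKt}$, and so $\mathbb E\,d(t)\to0$.

The one- and two-body density matrices are within $C\sqrt d$ in trace norm of those of $\psi^{\otimes N}$. The mean square deviation of $\hat O$ is thus at most $C\|O\|^2(\sqrt d+1/N)$. ∎

## Appendix C: Averaging over the Collision Matrix Elements

Here we prove Proposition 2(b). We use concentration and Gaussian integration by parts, a strategy familiar from spin-glass dynamics [19].

Write the equation for $\Psi=(\psi,\bar\psi)$ as $\dot\Psi=\mathcal J\nabla\mathcal H$. Let $\Phi(t,s)=\partial\Psi(t)/\partial\Psi(s)$, with diagonal blocks $P$ and $\bar P$. On a fixed time interval $\|\Phi\|\le e^{CK}$, and all moments of this bound are uniform in $M$. We call such quantities bounded.

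A variation $\delta V$ produces

$$
\begin{aligned}
\delta\Psi(t)&=\lambda\int_0^t\Phi(t,r)\,\mathcal J\,\nabla\delta V(\psi(r))\,dr,\\
\delta\Phi(t,s)&=\int_s^t\Phi(t,r)\,\mathcal J\big[\lambda\nabla^2\delta V+\nabla^3\mathcal H\,\delta\Psi\big](r)\,\Phi(r,s)\,dr .
\end{aligned}\tag{C1}
$$

*Concentration.* Since $\|\delta V\|\le M^{-1/2}|\delta g|$, the $g$-gradients of $a$, $q_\varphi$ and $R_\varphi$ are $M^{-1/2}$ times bounded quantities. By the Gaussian Poincaré inequality their variances are $O(1/M)$. Averages of products therefore factorize in the limit. The means are equicontinuous in time and bounded linear in $\varphi$, so a diagonal subsequence converges.

*Integration by parts.* Let subscripts $n$ and $\bar n$ on $V$ denote derivatives with respect to $\psi_n$ and $\bar\psi_n$. The exact equations are

$$
\begin{aligned}
\frac d{dt}\nu(\varphi)&=2\,\mathrm{Re}\Big[-i\lambda\sum_n\varphi(\varepsilon_n)\bar b_nV_{\bar n}\Big],\\
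\partial_tR_\varphi&=-iR_{\omega\varphi}-\frac{i\lambda}M\sum_{n,A}\varphi(\varepsilon_n)V_{\bar nA}\Phi_{An},
\end{aligned}\tag{C2}
$$

where $A$ runs over barred and unbarred indices. Gaussian integration by parts pairs the explicit $V$ with each $\delta V$ in Eq. (C1). The pair is replaced by the corresponding derivative of

$$\mathbb E\,V(\psi)V(\chi)=\frac1{2M}(\chi^\dagger\psi)^2(\psi^\dagger\chi)^2,$$

evaluated at $\psi=\psi(t)$ and $\chi=\psi(r)$.

Each such derivative is $1/M$ times a finite sum of products of unit vectors and Kronecker deltas. A delta joins a $\psi$-derivative to a $\bar\chi$-derivative, or a $\bar\psi$-derivative to a $\chi$-derivative.

An open chain of indices is bounded. A closed loop needs at least one delta, and is at most $CM$ times a bounded quantity. This includes loops through two slots of $\nabla^3\mathcal H$. Up to $O(1/M)$, only terms with one loop therefore survive in the first line of Eq. (C2), and only terms with two loops in the second.

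Terms in the second line that involve $\delta\Psi$ contain only a first derivative of $\delta V$. They have at most one delta and drop out.

The parts of the pairings that give the required number of loops are $1/M$ times the following:

| Pairing | Surviving part |
|---|---|
| $V_{\bar i}(\psi)\,V_n(\chi)$ | $q^2\bar q\;\delta_{in}$ |
| $V_{\bar im}(\psi)\,V_{\bar n}(\chi)$ | $2q\bar q\;\delta_{mn}\chi_i$ |
| $V_{\bar i\bar m}(\psi)\,V_n(\chi)$ | $q^2\,\delta_{mn}\chi_i$ |
| $V_{\bar im}(\psi)\,V_{\bar nj}(\chi)$ | $2q\bar q\;\delta_{mn}\delta_{ij}$ |
| $V_{\bar i\bar m}(\psi)\,V_{nj}(\chi)$ | $q^2\,\delta_{mn}\delta_{ij}$ |

The relevant entries of $\Phi\mathcal J$ are $-iP_{mn}$, acting on $\delta V_{\bar n}$, and $+i\bar P_{mn}$, acting on $\delta V_n$. Also $M^{-1}\mathrm{Tr}\,P=R+O(1/M)$.

The first row comes from varying $\bar b_n$ and gives $\lambda^2|q|^2q\bar R_\varphi$. The next two rows come from varying the argument of $V_{\bar n}$ and give $-\lambda^2\Sigma\,\bar q_\varphi$. The last two rows give $-\lambda^2\Sigma(t,r)R_\varphi(r,s)$. Passing to the limit in the time-integrated equations yields Eqs. (4) and (5). ∎
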